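\documentclass[reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\nrm}[1]{\lVert#1\rVert}

\title[Gyroviscous MHD and odd fluids in Sobolev spaces]{On the solvability of gyroviscous magnetohydrodynamics and of three-dimensional odd fluids in Sobolev spaces}
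\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that three-dimensional compressible magnetohydrodynamics with Braginskii's gyroviscous stress, the standard fluid model of finite Larmor radius effects, is ill-posed in Sobolev spaces of arbitrarily high order. For a residual set of data in $H^s$ there is no solution near any point of the torus, even if nearly a fifth of the derivatives may be lost. Such data lie arbitrarily close to a uniform plasma. The result holds with or without parallel viscosity, resistivity, and the Hall effect. We also classify the three-dimensional barotropic fluids with two nonvanishing odd shear viscosities and no dissipation: the Cauchy problem is locally solvable for all $H^s$ data if and only if both viscosities are independent of the density. Both results rest on the fact that the skew-symmetric symbol of the viscous force has a kernel, on which the equations reduce to a first-order system.
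\end{abstract}
\maketitle

{\noindent\small\textbf{Keywords:} gyroviscosity, finite Larmor radius MHD, odd viscosity, ill-posedness, nonexistence, local existence, wave packets.}

\section{Introduction}

This paper is concerned with the compressible magnetohydrodynamic (MHD) equations with gyroviscosity on the torus $\TT^3$,
\begin{equation}\label{E:mhd}
\begin{aligned}
&D_t\rho+\rho\Div u=0,\qquad D_tp+\gamma p\Div u=(\gamma-1)\left(\eta w^2+\mu|\curl B|^2\right),\\
&D_tB+B\Div u-B\cdot\nabla u=E:=\mu\Delta B-\kappa\curl\left(\rho^{-1}\curl B\times B\right),\qquad \Div B=0,\\
&\rho D_tu=\Div\mathsf T,\qquad \mathsf T=-\left(p+\tfrac12|B|^2\right)I+B\otimes B+\eta w(3b\otimes b-I)+\sigma .
\end{aligned}
\end{equation}
Here $\rho,p>0$ are the density and pressure, $u$ is the velocity, and $B\neq0$ is the magnetic field. We write $D_t=\partial_t+u\cdot\nabla$, $b=B/|B|$, and $w=(3b\otimes b-I):\nabla u$. With $S=\nabla u+\nabla u^T$, the gyroviscous stress is given in any positively oriented orthonormal frame $(f_1,f_2,b)$ by
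\begin{equation}\label{E:sigma}
\sigma=\begin{pmatrix}\nu_1S_{12}&\frac{\nu_1}2(S_{22}-S_{11})&\nu_2S_{23}\\ \frac{\nu_1}2(S_{22}-S_{11})&-\nu_1S_{12}&-\nu_2S_{13}\\ \nu_2S_{23}&-\nu_2S_{13}&0\end{pmatrix}.
\end{equation}
Braginskii's coefficients \cite{Br} are $\nu_1=\nu_0p/|B|$ and $\nu_2=2\nu_1$, where $\nu_0>0$ is a constant. The adiabatic exponent $\gamma>1$, the resistivity $\mu\geq0$, and the Hall parameter $\kappa\in\RR$ are constants. The parallel viscosity $\eta=\eta(\rho,p)$ is either identically zero or smooth and positive.

We also consider the barotropic \emph{odd fluid}
\begin{equation}\label{E:odd}
D_t\rho+\rho\Div u=0,\qquad \rho D_tu=\Div\mathsf T,\qquad \mathsf T=-P(\rho)I+\sigma .
\end{equation}
Here the axis $b=e_3$ in \eqref{E:sigma} is fixed, and $P,\nu_1,\nu_2$ are smooth functions of $\rho>0$ with $P'>0$ and $\nu_1\nu_2\neq0$. The coefficients $\nu_1,\nu_2$ are the two odd shear viscosities of a fluid with cylindrical symmetry (cf. \cite{KSFV}).

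Gyroviscosity is the leading correction to the fluid stress caused by the finite Larmor radius of the ions. It does no work, since $\sigma:\nabla u=0$. Since Roberts and Taylor \cite{RT} it has been used to explain the stabilization of short waves, and it is included in numerical codes (cf. \cite{AP}). Its effect on the linear stability of particular flows is studied in \cite{Fe,DP}, and a shear instability induced by odd viscosity is reported in \cite{MGG}. The rigorous theory of odd viscosity concerns planar incompressible flow. Local well-posedness with variable density was proved by Fanelli, Granero-Belinch\'on, and Scrobogna \cite{FGS}, developed further in \cite{FV}, and extended to general density-dependent coefficients in \cite{Pa}. Weak solutions in the presence of dissipation are constructed in \cite{Zi}. To our knowledge, it has remained open whether \eqref{E:mhd} or \eqref{E:odd} can be solved locally in time for Sobolev data.

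We answer this question for both systems. For generic data, \eqref{E:mhd} has no local solution (Theorem \ref{thm:mhd}). In particular, arbitrarily small gyroviscosity destroys the well-posedness of ideal MHD, which is symmetric hyperbolic. The system \eqref{E:odd} is locally solvable for all data exactly when $\nu_1,\nu_2$ are constant (Theorem \ref{thm:odd}).

The mechanism is as follows. The principal part of $\Div\sigma$ is $u\times a(\partial)$, where $a(\xi)$ is a nonvanishing quadratic vector. Velocities perpendicular to $a(\xi)$ oscillate rapidly, while the component along $a(\xi)$ is coupled to the density at first order. Suppose in \eqref{E:odd} that $\nabla\rho=0$ and $S_{12}=0$ at some point, and let $\xi_2=0$. The growth rate $\om$ of these slow waves then satisfies
\[
|a|^2\om^2=(\xi\cdot a)\left(\nu_1\nu_2'\,\xi_1^3S_{23}-P'\,\xi\cdot a\right).
\]
The factor $\xi\cdot a$ changes sign across $\xi_3=0$. If $\nu_2'\neq0$, an arbitrarily weak shear $S_{23}$ therefore gives growth proportional to $|\xi|$. The geometry is that of the parallel shear instability of D'Angelo \cite{DA}. Parallel viscosity damps these waves. However, in the thinner region $|b\cdot\xi|\sim|\xi|^{1/2}$ we find other waves, which grow at the rate $|\xi|^{1/2}$.

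The necessity of hyperbolicity for linear equations goes back to Lax \cite{La} and Mizohata \cite{Mi}, and our use of rescaled asymptotic solutions follows Ivrii and Petkov \cite{IP}. For nonlinear first-order systems, M\'etivier \cite{Me} proved that a non-real characteristic root implies nonexistence with loss of derivatives; see also \cite{LNT,NT}. These results do not apply directly here. Our systems are of second order, and their second-order symbols have no unstable eigenvalue. We test a hypothetical solution against wave packets, as Jeong and Oh \cite{JO} did for Hall-MHD. Their instability comes from degenerate dispersion in the absence of resistivity. Ours occurs near uniform fields and persists when $\mu>0$.

The wave packets are constructed in Sections \ref{sect:packets} and \ref{sect:instability}. The main theorems are proved in Sections \ref{sect:mhd} and \ref{sect:odd}.

\section{Mathematical Preliminaries}

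We write $U=(Z,u)$, where $Z=(\rho,p,B)$ for \eqref{E:mhd} and $Z=\rho$ for \eqref{E:odd}. Both systems have the form
\begin{equation}\label{E:abstract}
\partial_tU=\cF(U,\nabla U,\nabla^2U)
\end{equation}
with $\cF$ smooth. One component of $Z$ is \emph{distinguished}, namely $p$ for \eqref{E:mhd} and $\rho$ for \eqref{E:odd}. We mark it with the index $*$ and denote the corresponding basis vector by $e_*$. We call \eqref{E:mhd} \emph{non-ideal} if $(\kappa,\mu)\neq(0,0)$. We set $\iota=0$ in that case and $\iota=2$ otherwise.

Let $X^s$ be the set of $U_0\in H^s(\TT^3)$ with $\rho_0>0$ and, for \eqref{E:mhd}, with $p_0>0$, $B_0\neq0$, and $\Div B_0=0$ everywhere. For $s\geq2$ it is an open subset of a Hilbert space, so its residual subsets are dense.

\begin{Def}
Let $m\geq2$. A \emph{$C^m$ solution near $x_0$} with datum $U_0$ is a function $U$ on $[0,T]\times\Omega$, for some $T>0$ and some neighborhood $\Omega$ of $x_0$, with the following properties. The derivatives $\partial_x^\alpha U$ are continuous for $|\alpha|\leq m$, the equations hold, and $U(0)=U_0$ in $\Omega$.
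\end{Def}

For an integer $r\geq4$, a solution in $L^\infty(0,T;H^r)$ has $\partial_tU\in L^\infty(0,T;H^{r-2})$. By interpolation and Sobolev embedding, it is a $C^{r-2}$ solution near every point.

\subsection{The gyroviscous force}
Let $\xi_\parallel=b\cdot\xi$ and $\xi_\perp=\xi-\xi_\parallel b$. If $S=\xi\otimes v+v\otimes\xi$ in \eqref{E:sigma}, then
\begin{equation}\label{E:a}
\sigma\xi=v\times a(\xi),\qquad a(\xi):=\left(\nu_1|\xi_\perp|^2+\nu_2\xi_\parallel^2\right)b-\nu_2\xi_\parallel\xi_\perp .
\end{equation}
Indeed, choose the frame so that $\xi=(q,0,z)$, and put $a_3=\nu_1q^2+\nu_2z^2$. Both sides then equal $(a_3v_2,\,-a_3v_1-\nu_2qzv_3,\,\nu_2qzv_2)$. Since $\nu_1\nu_2\neq0$, we have $a(\xi)\neq0$ for $\xi\neq0$. Moreover,
\begin{equation}\label{E:axi}
\xi\cdot a(\xi)=\xi_\parallel\left((\nu_1-\nu_2)|\xi_\perp|^2+\nu_2\xi_\parallel^2\right).
\end{equation}

Let $\Theta Y$ denote the derivative of $\mathsf T$ with respect to $Z$ in the direction $Y$, with $\nabla u$ held fixed. For a unit vector $\xi^0\perp b$, define the parallel shear
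\[
\Sigma(\xi^0):=b\cdot S(b\times\xi^0).
\]
Only $\sigma$ contributes to $b\cdot\mathsf T\xi^0$, and this entry equals $\nu_2\Sigma(\xi^0)$. Hence
\begin{equation}\label{E:Theta}
b\cdot(\Theta Y)\xi^0=(\partial_Z\nu_2\cdot Y)\,\Sigma(\xi^0)\qquad\text{whenever the variation $Y$ leaves $b$ fixed.}
\end{equation}
For \eqref{E:mhd} the condition means $Y_B\parallel B$, and $\partial_Z\nu_2\cdot Y=\nu_2(Y_p/p-Y_B\cdot B/|B|^2)$.

\subsection{Linearization}
When working near a point $x_0$, we translate it to the origin. A \emph{background} for $U_0$ at $x_0$ is a polynomial $\bar U(t,x)$ with three properties. Its spatial derivatives of order at most two agree with those of $U_0$ at $(0,0)$, it satisfies \eqref{E:abstract} at that point, and $\Div\bar B\equiv0$ in the case of \eqref{E:mhd}.

Let $\cP$ be the linearization of $U\mapsto\partial_tU-\cF$ at $\bar U$, acting on $(Y,v)$. We omit the bars in its coefficients. After multiplication by $\rho$, its momentum rows are
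\begin{equation}\label{E:momentum}
\rho D_tv-\cG v-\Div\left(\eta w'(3b\otimes b-I)\right)-\Div(\Theta Y)+\text{terms of order zero}.
\end{equation}
Here $w'=(3b\otimes b-I):\nabla v$, and $\eta=0$ for \eqref{E:odd}. By \eqref{E:a},
\begin{equation}\label{E:G}
\cG v=v\times a(\partial)+\text{real first-order terms whose coefficients are linear in $\nabla Z$}.
\end{equation}
The coefficients of $\cG$ do not involve $u$.

In the non-ideal case we may add $-\theta\nabla\Div Y_B$ to the magnetic rows of $\cP$, for any constant $\theta\in[0,1]$. This does not change $\cP$ on perturbations with $\Div Y_B=0$. The second-order part of those rows is then
\begin{equation}\label{E:Brows}
-\mu\Delta Y_B+\kappa\rho^{-1}(B\cdot\nabla)\curl Y_B-\theta\nabla\Div Y_B .
\end{equation}
Throughout, dot products are bilinear, and $\cP^t$ denotes the formal transpose of $\cP$.

\section{Statements of Main Results}

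Our first result concerns gyroviscous MHD.

\begin{Thm}\label{thm:mhd}
Let $\gamma>1$, $\gamma\neq2$, $\nu_0>0$, $\mu\geq0$, and $\kappa\in\RR$, and let $\eta\equiv0$ or $\eta>0$. Let $s\geq26$ and $m>\frac45s+3$ be integers. Then there is a residual set of data $U_0\in X^s$ for which \eqref{E:mhd} has no $C^m$ solution near any point of $\TT^3$.
\end{Thm}

In particular, these data have no solution in $L^\infty(0,T;H^r)$ for any $T>0$ and any integer $r>\frac45s+5$. This range includes $r=s$. Our second result is the classification of odd fluids.

\begin{Thm}\label{thm:odd}
Consider \eqref{E:odd} with $P'>0$ and $\nu_1\nu_2\neq0$.
\begin{enumerate}
\item[(i)] Suppose that $\nu_1,\nu_2$ are constant, and let $s\in\{6,10,14,\dots\}$. For each $U_0\in X^s$ there is a unique solution
\[
U\in L^\infty(0,T;H^s)\cap C([0,T];H^{s-1}),\qquad \inf\rho>0 .
\]
The time $T>0$ depends only on a bound for $\nrm{U_0}_{H^s}+\nrm{1/\rho_0}_{L^\infty}$. Among data obeying such a bound, the solution map is Lipschitz from $L^2$ to $C([0,T];L^2)$.
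\item[(ii)] Suppose that $\nu_1$ or $\nu_2$ is not constant, and let $s\geq26$ be an integer. Then there is a nonempty open subset of $X^s$ in which a residual set of data has no solution in $L^\infty(0,T;H^s)$ for any $T>0$.
\item[(iii)] If $(\nu_1-\nu_2)\nu_2'$ does not vanish identically on any interval, then the conclusion of Theorem \ref{thm:mhd} holds for \eqref{E:odd}.
\end{enumerate}
\end{Thm}

\begin{Rmk}
The restriction $\gamma\neq2$ is used only when $\eta=\mu=\kappa=0$; the physical value is $\gamma=5/3$. We have not optimized the thresholds for $s$ and $m$, and we make no claim about $C^\infty$ data. Heat conduction and the perpendicular collisional viscosities, which are of higher order than $\sigma$ in Braginskii's expansion, are not included in \eqref{E:mhd}. The unstable waves are much shorter than the Larmor radius, so Theorem \ref{thm:mhd} describes a defect of the closure and not an instability of the plasma itself.
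\end{Rmk}

\section{Wave packets and a criterion for nonexistence}\label{sect:packets}

Let $\de>0$ be small, and set
\[
h=\de^2,\qquad t=h\tau,\qquad x=\de y .
\]
We use phases of the form
\begin{equation}\label{E:phase}
\Phi=\eps^{-1}(\varphi_0+h\varphi_1),\qquad \eps=h\ \text{ or }\ \eps=h^2 .
\end{equation}
Here $\varphi_0,\varphi_1$ are real smooth functions of $(t,x)$ that vanish at the origin, and $|\nabla\varphi_0(0,0)|=1$. Fix $\chi\in C_c^\infty(\{|y|<1\})$ with $\chi(0)=1$.

\begin{Def}\label{def:unstable}
A background \emph{carries wave packets} if there are a phase \eqref{E:phase} and $c,T>0$ with the following property. For every $J$ and all small $\de$, there is a smooth function $\psi=e^{-i\Phi}\Psi$, supported in $|x|\leq\de$, such that for $0\leq t\leq T$,
\begin{equation}\label{E:packet}
|\partial_x^\alpha\Psi|\leq C_{\alpha,J}\,\de^{-|\alpha|}e^{-c\tau},\qquad |\Psi_*(0,\de y)-\chi(y)|\leq C_J\de,\qquad |\cP^t\psi|\leq C_J\de^J .
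\end{equation}
The constant $\theta$ in $\cP$ may depend on $\de$. A point $x_0$ is \emph{unstable} for $U_0$ if every background for $U_0$ at $x_0$ carries wave packets.
\end{Def}

\subsection{Construction of wave packets}
Call a family $\cL_\de$ of matrix differential operators \emph{regular} if it is a finite sum of terms
\[
\de^j\tau^k\,c(\de^2\tau,\de y)\,\partial_\tau^n(\de\partial_y)^\alpha,\qquad j,k,n\geq0,
\]
with $c$ smooth near the origin. This class is closed under composition and transposition. The \emph{limit} $\cL_0$ is obtained by setting $\de=0$.

\begin{Lem}\label{lem:asymptotic}
Let $\cL_\de$ be regular with limit $L(\partial_\tau)$, where $L$ is a square matrix polynomial and $\det L\not\equiv0$. Suppose that $l^TL(\lambda)=0$ and $\operatorname{Re}\lambda>0$. Let $\mathcal X$ be the space of functions $e^{-\lambda\tau}F(\tau,y)$, where $F$ is a vector polynomial in $\tau$ with coefficients in $C_c^\infty(\{|y|<1\})$. Then there are $A_k\in\mathcal X$, with $A_0=e^{-\lambda\tau}\chi(y)l$, such that for some $T>0$ and every $J$,
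\[
\Big|\cL_\de^t\sum_{k=0}^J\de^kA_k\Big|\leq C_J\de^{J+1}\qquad\text{for }0\leq\de^2\tau\leq T .
\]
\end{Lem}

\begin{proof}
Taylor expansion of the coefficients gives $\cL^t_\de=L(-\partial_\tau)^T+\sum_{k=1}^J\de^kM_k$ up to a remainder. The coefficients of the remainder are $O(\de^{J+1}(1+\tau)^{C_J})$ for $|y|\leq1$. The operators $M_k$ have polynomial coefficients, so they preserve $\mathcal X$.

The operator $L(-\partial_\tau)^T$ annihilates $A_0$, and we claim that it maps $\mathcal X$ onto $\mathcal X$. By the adjugate formula, it suffices to show that the scalar operator $\det L(\lambda-\partial_\tau)$ is surjective on polynomials. This operator is a power of $\partial_\tau$ times a polynomial in $\partial_\tau$ with nonzero constant term. The first factor is surjective, and the second is inverted on polynomials by a finite Neumann series.

We may therefore solve $L(-\partial_\tau)^TA_k=-\sum_{j=1}^kM_jA_{k-j}$ recursively. The remaining terms are $O(\de^{J+1})$, because $e^{-\lambda\tau}$ absorbs all powers of $\tau$.
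\end{proof}

The next lemma isolates the algebraic structure common to all cases. In the non-ideal case write $Y=(Y',Y_B)$, and otherwise let $Y'=Y$. We consider families
\begin{equation}\label{E:scaled}
\cL_\de=h\,e^{-i\Phi}R_\de\,\cP\,C_\de\,e^{i\Phi}.
\end{equation}
The change of unknowns $C_\de$ is a smooth matrix function with $|C_\de^{-1}|\leq C/h$. The row operation $R_\de$ is a differential operator in $x$ such that $e^{-i\Phi}R_\de e^{i\Phi}$ is regular. Both are block diagonal and equal the identity on the $Y'$ block.

\begin{Lem}\label{lem:structure}
Suppose that \eqref{E:scaled} is regular. Put $\om=\partial_\tau+i\om_0$ for some $\om_0\in\RR$, and suppose that the limit has constant coefficients and consists of the following rows:
\begin{enumerate}
\item[(a)] two linear forms in $v$ whose common kernel is a line $\mathbb Ce$;
\item[(b)] in the non-ideal case, an invertible matrix applied to $Y_B$;
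\item[(c)] one row $\pi(\om,v)-i\vartheta(Y')$, where $\pi$ is linear in $v$ and $\vartheta$ is a linear form;
\item[(d)] the rows $\om Y'+i\ell(v)$, which come from the equations for $Y'$.
\end{enumerate}
In the non-ideal case, \textup{(c)} and \textup{(d)} may also contain multiples of $Y_B$. Assume that $\vartheta(e_*)\neq0$, that $\vartheta(\ell(e))\neq0$, and that
\begin{equation}\label{E:dispersion}
\om\,\pi(\om,e)=\vartheta(\ell(e))
\end{equation}
has a root with $\operatorname{Re}\om>0$. Then the background carries wave packets.
\end{Lem}

\begin{proof}
Regard $\om$ as a complex number. Eliminating variables with (a) and (b) shows that the determinant of the limit is a nonzero constant times $\om^{\dim Y'-1}(\om\pi(\om,e)-\vartheta(\ell(e)))$. This is not identically zero.

Let $l\neq0$ be a left null vector at the given root, and let $l_c$ be its component on the row (c). The column of a component $Y'_k$ gives $\om l_k=il_c\vartheta(e_k)$. If $l_c=0$, then $l$ vanishes on (d). This is impossible, because the rows (a) and (b) are linearly independent. Hence $l_c\neq0$, and so $l_*\neq0$. Normalize $l_*=1$.

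Let $A=\sum_{k\leq J+3}\de^kA_k$ be given by Lemma \ref{lem:asymptotic}, and set $\psi=R_\de^t(e^{-i\Phi}A)$. Then $\Psi$ is a regular family applied to $A$, and $\Psi_*=A_*$. This gives the first two bounds in \eqref{E:packet}. The third follows from $\cP^t\psi=h^{-1}e^{-i\Phi}(C_\de^T)^{-1}\cL_\de^tA$.
\end{proof}

\subsection{Nonexistence at unstable points}

\begin{Prop}\label{prop:nonexistence}
Let $s\geq26$ and $m>\frac45s+3$ be integers, and let $x_0\in\TT^3$. There is a residual set $\mathcal R(x_0)\subset X^s$ with the following property. If $U_0\in\mathcal R(x_0)$ and $x_0$ is unstable for $U_0$, then there is no $C^m$ solution near $x_0$ with datum $U_0$.
\end{Prop}

\begin{proof}
\emph{Step 1: The residual set.} Fix an even function $g\in C_c^\infty(\{|x|<1\})$ with $g\geq0$ and $g\not\equiv0$. Then $\hat g(\xi)=\int g(x)\cos(x\cdot\xi)\,dx>0$ for $|\xi|=1$. Let $\mathcal O_n$ be the set of $U_0\in X^s$ for which there are $\eps\in(0,1/n)$ and a smooth $U^\flat$ such that
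\begin{equation}\label{E:On}
\nrm{U^\flat}_{C^n}<\eps^{-1},\qquad \nrm{U_0-U^\flat-\eps^{s-1}g(\cdot/\eps)e_*}_{L^\infty}<\eps^n .
\end{equation}
This set is open. It is dense, because smooth data are dense and $\nrm{\eps^{s-1}g(\cdot/\eps)}_{H^s}\leq C\eps^{1/2}$. Put $\mathcal R(x_0)=\bigcap_n\mathcal O_n$.

Suppose, for contradiction, that $U_0\in\mathcal R(x_0)$, that $x_0$ is unstable, and that $U$ is a $C^m$ solution near $x_0$.

\emph{Step 2: Comparison with a polynomial.} Take as datum the Taylor polynomial of $U_0$ of degree $m$. Then \eqref{E:abstract} has a unique formal power series solution, obtained by recursion in the powers of $t$. Its magnetic field is divergence-free, since
\[
\partial_t\Div B+\Div(u\Div B)=\mu\Delta\Div B .
\]
Let $\bar U$ be its truncation at total degree $m+2$. This is a background. The residual $f=\partial_t\bar U-\cF(\bar U,\nabla\bar U,\nabla^2\bar U)$ is smooth and vanishes to order at least $m$ at the origin.

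Put $V=U-\bar U$ and $r=|x|+\sqrt t$. We claim that, near the origin,
\begin{equation}\label{E:vanishing}
|\partial_x^\alpha V|\leq Cr^{m-|\alpha|-1},\qquad|\alpha|\leq m .
\end{equation}
It suffices to show, for even $k\leq m$, that $|\partial_x^\alpha V|\leq Cr^k$ when $|\alpha|\leq m-k$. This is clear for $k=0$. Assume it for $k$, and let $|\alpha|\leq m-k-2$. The equation gives
\[
|\partial_t\partial_x^\alpha V|\leq C\sum_{|\beta|\leq|\alpha|+2}|\partial_x^\beta V|+|\partial^\alpha_xf|\leq Cr^k .
\]
Also $|\partial_x^\alpha V(0,x)|\leq C|x|^{k+2}$. Integration in time proves the assertion for $k+2$.

By Taylor's formula, $\cP V=N-f$. Here $N$ is a quadratic form in $(V,\nabla V,\nabla^2V)$ whose coefficients have $m-2$ bounded spatial derivatives. For $|\alpha|\leq m-2$, every term of $\partial_x^\alpha N$ contains two derivatives of $V$ whose orders add up to at most $|\alpha|+4$. Thus \eqref{E:vanishing} yields
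\begin{equation}\label{E:N}
|\partial_x^\alpha N|\leq Cr^{2m-6-|\alpha|},\qquad|\alpha|\leq m-2 .
\end{equation}

\emph{Step 3: The upper bound.} Let $\psi$ be as in Definition \ref{def:unstable}, with $J=4(s+3)$. Since $\de\leq\eps^{1/4}$, we have $\de^J\leq\eps^{s+3}$. After decreasing $T$, we also have $|\nabla(\eps\Phi)|\geq1/2$ on the support of $\psi$. Integrating by parts $k$ times in $x$ gives
\begin{equation}\label{E:nonstationary}
\Big|\int F\cdot\psi\,dx\Big|\leq C_k\,\eps^k\de^3e^{-c\tau}\sum_{|\alpha|\leq k}\de^{|\alpha|-k}\sup_{|x|\leq\de}|\partial_x^\alpha F| .
\end{equation}
Because $\eps/\de\leq\eps^{1/2}$, the right side is at most $C_k\eps^{k/2}\nrm F_{C^k}$. In particular, $f$ and $\bar U(0)$ contribute $O(\eps^{s+3})$ when paired with $\psi$.

For $F=N$ we take $k=m-2$, and use \eqref{E:N} together with $r\leq\de(1+\sqrt\tau)$. Since $dt=\de^2d\tau$, we obtain
\[
\Big|\int_0^T\!\!\int N\cdot\psi\,dx\,dt\Big|\leq C\eps^{m-2}\de^{m+1}\leq C\eps^{(5m-7)/4}.
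\]
The hypothesis on $m$ says precisely that $(5m-7)/4>s+2$. Now
\[
\int V(0)\cdot\psi(0)\,dx=\int V(T)\cdot\psi(T)\,dx+\int_0^T\!\!\int\left(V\cdot\cP^t\psi-(N-f)\cdot\psi\right)dx\,dt,
\]
and the term at time $T$ is exponentially small. Consequently,
\begin{equation}\label{E:upper}
\int U_0\cdot\psi(0)\,dx=o(\eps^{s+2})\qquad\text{as }\eps\to0 .
\end{equation}

\emph{Step 4: The lower bound.} Take $\eps=\eps_n\to0$ from \eqref{E:On}. For $n\geq2s+8$, the pairing of $U^\flat$ with $\psi(0)$ is $O(\eps^{s+3})$, by \eqref{E:nonstationary} with $k=2s+8$. The pairing of the error in \eqref{E:On} with $\psi(0)$ is also $O(\eps^{s+3})$.

Let $\xi=\nabla\varphi_0(0,0)$. Uniformly for $|x|\leq1$, we have $\Phi(0,\eps x)\to\xi\cdot x$ and $\Psi_*(0,\eps x)\to1$. Therefore
\[
\int U_0\cdot\psi(0)\,dx=\eps^{s+2}\left(\hat g(\xi)+o(1)\right).
\]
This contradicts \eqref{E:upper}.
\end{proof}

\section{Instability of the linearized equations}\label{sect:instability}

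\subsection{The case without parallel viscosity}
Here we treat \eqref{E:odd}, and \eqref{E:mhd} with $\eta\equiv0$. Define the second-order operator $\cA F=a(\partial)\cdot F$, with its coefficients placed on the left. Since $a\cdot(v\times a)=0$, the operator $\cA\cG$ has order at most three. Write its third-order part as $G(\partial)\cdot v$. By \eqref{E:G}, $G(\xi)$ is a real homogeneous cubic vector. Its coefficients depend only on $Z$ and $\nabla Z$, and they are linear in $\nabla Z$.

For \eqref{E:mhd} with $\kappa=\mu=0$, let
\[
\ell(v)=\left(\rho\,\xi\cdot v,\ \gamma p\,\xi\cdot v,\ (\xi\cdot v)B-(B\cdot\xi)v\right).
\]
In the non-ideal case keep only the first two entries, and for \eqref{E:odd} keep only the first. Omitted entries are understood to be zero when $\Theta$ is applied. With $a=a(\xi)$, set
\[
\vartheta(Y')=a\cdot(\Theta Y')\xi,\qquad d(\xi)=G(\xi)\cdot a,\qquad M(\xi)=\vartheta(\ell(a)).
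\]

\begin{Lem}\label{lem:inviscid}
Suppose that at $x_0$ there is $\xi\in\RR^3$ with
\begin{equation}\label{E:criterion}
4\rho|a(\xi)|^2M(\xi)>d(\xi)^2,\qquad\vartheta(e_*)\neq0,\qquad b\cdot\xi\neq0 .
\end{equation}
Then $x_0$ is unstable. The existence of such a $\xi$ is an open condition on $(U_0(x_0),\nabla U_0(x_0))$.
\end{Lem}

\begin{proof}
Openness follows from continuity. The conditions are homogeneous in $\xi$, so we may assume $|\xi|=1$. Take $\eps=h$, $\Phi=\xi\cdot x/h$, $C_\de=I$, and $\theta=1$.

If a differential operator has order at most $k$, then $h^k$ times its conjugate by $e^{i\Phi}$ is regular. The limit is its part of order $k$, frozen at the origin, with $\nabla$ replaced by $i\xi$ and $D_t$ replaced by $\om=\partial_\tau+iu\cdot\xi$.

Let $f_1,f_2$ be a constant basis of the plane orthogonal to $a(\xi)$ at the origin. We replace the three momentum rows \eqref{E:momentum} by their images under $h^2f_1\cdot$, $h^2f_2\cdot$, and $-h^3\cA$. The last of these is regular because $\cA\cG$ has order at most three. The limits are
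\[
f_1\cdot(v\times a),\qquad f_2\cdot(v\times a),\qquad\rho\om\,a\cdot v-iG(\xi)\cdot v-ia\cdot(\Theta Y)\xi .
\]
These are rows (a) and (c) of Lemma \ref{lem:structure}, with $e=a$. The equations for $Y'$, multiplied by $h$, give (d). In the non-ideal case we multiply the magnetic rows by $h^2$. By \eqref{E:Brows}, their limit is
\[
\mu Y_B-\kappa\rho^{-1}(B\cdot\xi)\,\xi\times Y_B+(\xi\cdot Y_B)\xi .
\]
This map preserves the line through $\xi$ and its orthogonal plane, and it is invertible on each. So (b) holds.

Equation \eqref{E:dispersion} reads $\rho|a|^2\om^2-id\om-M=0$. By \eqref{E:criterion}, we have $M>0$, and there is a root with positive real part.
\end{proof}

The coefficient $d$ is a drift that tends to stabilize the waves. We will not need to compute it, because it is odd in $\xi$.

\begin{Lem}\label{lem:dense}
Fix $Z_0(x_0)$ and $\nabla Z_0(x_0)$. Assume $\gamma\neq\iota$ for \eqref{E:mhd}, and $(\nu_1-\nu_2)\nu_2'\neq0$ at $\rho_0(x_0)$ for \eqref{E:odd}. Then there is a unit vector $\xi^0\perp b$, independent of $u_0$, such that \eqref{E:criterion} holds for some $\xi$ whenever $\Sigma(\xi^0)\neq0$.
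\end{Lem}

\begin{proof}
The polynomial $d$ is real and homogeneous of degree five. It therefore vanishes at some point $\xi^0$ of the unit circle orthogonal to $b$. Let $\xi=\xi^0+zb$ with $z$ small. Then $d(\xi)^2=O(z^2)$.

By \eqref{E:a} and \eqref{E:axi}, we have $a=\nu_1b+O(z)$ and $\ell(a)=z\ell_1+O(z^2)$, where
\[
\ell_1=\left((\nu_1-\nu_2)\rho,\ (\nu_1-\nu_2)\gamma p,\ -\nu_2B\right),
\]
with the same omission of entries as before. The variations $\ell_1$ and $e_*$ leave $b$ fixed. Hence \eqref{E:Theta} gives
\[
M(\xi)=z\,\nu_1(\partial_Z\nu_2\cdot\ell_1)\Sigma(\xi^0)+O(z^2),\qquad\vartheta(e_*)=\nu_1(\partial_Z\nu_2\cdot e_*)\Sigma(\xi^0)+O(z).
\]
For \eqref{E:mhd}, $\partial_Z\nu_2\cdot\ell_1=\nu_1\nu_2(\iota-\gamma)$ and $\partial_Z\nu_2\cdot e_*=\nu_2/p$. For \eqref{E:odd}, these quantities are $\rho(\nu_1-\nu_2)\nu_2'$ and $\nu_2'$. All of them are nonzero. Thus \eqref{E:criterion} holds for small $z\neq0$ of the appropriate sign.
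\end{proof}

\subsection{The case with parallel viscosity}
When $\eta>0$, the leading phase must be constant along the field lines and must move with the fluid.

\begin{Lem}\label{lem:viscous}
Consider \eqref{E:mhd} with $\eta>0$. Suppose that at $x_0$ there is a unit vector $\xi^0$ with
\begin{equation}\label{E:criterion2}
\xi^0\cdot b=\xi^0\cdot E=0,\qquad\Sigma(\xi^0)\neq0,\qquad K:=\iota-\gamma-8(\gamma-1)\frac{\eta w}p\neq0 .
\end{equation}
Then $x_0$ is unstable.
\end{Lem}

\begin{proof}
\emph{Step 1: The phase.} Fix a background, and let $b^0=b(0,0)$. At $t=0$, solve $B\cdot\nabla\varphi_0=0$ locally, with $\varphi_0=\xi^0\cdot x$ on the plane $b^0\cdot x=0$. Extend $\varphi_0$ by $D_t\varphi_0=0$. Then $\nabla\varphi_0(0,0)=\xi^0$. The induction equation holds at the origin, so at that point
\[
D_t(B\cdot\nabla\varphi_0)=(E-B\Div u)\cdot\xi^0=0 .
\]
Hence $b\cdot\nabla\varphi_0=t\beta(t,x)$, with $\beta$ smooth and $\beta(0,0)=0$.

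Let $f_3=b$, let $f_1$ be the unit vector along the part of $\nabla\varphi_0$ orthogonal to $b$, and let $f_2=b\times f_1$. Put $\nabla_j=f_j\cdot\nabla$. Take $\eps=h^2$, $\theta=h$, and
\[
\Phi=h^{-2}\varphi_0+h^{-1}z\,b^0\cdot x,
\]
where $z=\pm1$ will be chosen at the end. We have $\nabla_2\varphi_0=D_t\varphi_0=0$ and $h^{-1}\nabla_3\varphi_0=\tau\beta$. After conjugation by $e^{i\Phi}$, the following families are therefore regular, with the indicated limits:
\begin{equation}\label{E:limits}
h^2\nabla_1\to i,\qquad h\nabla_2\to0,\qquad h\nabla_3\to iz,\qquad hD_t\to\om:=\partial_\tau+iz\,u(0,0)\cdot b^0 .
\end{equation}
We say that an operator is $O(h^{-k})$ if $h^k$ times its conjugate is regular. Every first-order operator is $O(h^{-2})$. For the change of unknowns we take
\[
v=hv_1f_1+hv_2f_2+v_3b .
\]
If $\mu>0$, we also replace $Y_B$ by $hY_B$.

\emph{Step 2: The momentum rows.} By \eqref{E:limits},
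\[
h\Div v\to i(v_1+zv_3),\qquad hw'\to in,\qquad n:=2zv_3-v_1 .
\]
Modulo real first-order operators, the frame components of $a(\partial)$ are
\[
a_1=-\nu_2\nabla_3\nabla_1,\qquad a_2=-\nu_2\nabla_3\nabla_2,\qquad a_3=\nu_1(\nabla_1^2+\nabla_2^2)+\nu_2\nabla_3^2 .
\]
Thus $h^3a_1\to\nu_2z$, $a_2=O(h^{-2})$, and $h^4a_3\to-\nu_1$. The frame components of $\cG v$ are
\[
ha_3v_2-a_2v_3,\qquad a_1v_3-ha_3v_1,\qquad ha_2v_1-ha_1v_2,
\]
plus real first-order operators applied to $(hv_1,hv_2,v_3)$. The frame components of $\Div(\eta w'(3b\otimes b-I))$ are $-\eta\nabla_1w'$, $-\eta\nabla_2w'$, and $2\eta\nabla_3w'$, up to $O(h^{-1})$. Finally, $\rho D_tv=O(h^{-1})$ and $h^2\Div(\Theta Y)\to i(\Theta Y)\xi^0$. If $\mu>0$, the component $Y_B$ is absent from this last limit.

Multiply the three frame components of \eqref{E:momentum} by $h^3$, $-h^3$, and $h^2$, respectively. The resulting rows are regular, with limits
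\[
\nu_1v_2-\eta n,\qquad\nu_1v_1+\nu_2zv_3,\qquad\nu_2zv_2+2\eta zn-id_0v_3-ib\cdot(\Theta Y)\xi^0 .
\]
The constant $d_0$ comes from the first-order operator that acts on $v_3$ in the third component of $\cG v$. In particular, it is real.

These are rows (a) and (c) of Lemma \ref{lem:structure}, with $\vartheta(Y')=b\cdot(\Theta Y')\xi^0$. Since $\nu_2=2\nu_1$, we find
\[
e=(-2z,\ 4\eta z/\nu_1,\ 1),\qquad n=4z\ \text{ at }v=e,\qquad\pi(\om,e)=16\eta z^2-id_0 .
\]

\emph{Step 3: The remaining rows.} Multiply the equations for $Y'$ by $h$. They give (d), with
\[
\ell(v)=\left(\rho(v_1+zv_3),\ \gamma p(v_1+zv_3)-2(\gamma-1)\eta wn,\ v_1B\right).
\]
The last entry is omitted in the non-ideal case. If $\mu>0$, the linearized Ohmic heating is $O(h^{-1})$, because $Y_B$ was rescaled. It contributes only a multiple of $Y_B$.

In the non-ideal case, multiply the magnetic rows by $h^3$. All their first-order terms are $O(h^{-2})$ and disappear in the limit. By \eqref{E:Brows}, the limit is $\mu Y_B$ if $\mu>0$. If $\mu=0$, it is
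\[
-\kappa\rho^{-1}|B|z\,\xi^0\times Y_B+(\xi^0\cdot Y_B)\xi^0 .
\]
Both maps are invertible, so (b) holds.

\emph{Step 4: The growth rate.} We have
\[
\ell(e)=z\left(-\rho,\ -\gamma p-8(\gamma-1)\eta w,\ -2B\right),
\]
again without the last entry in the non-ideal case. This variation leaves $b$ fixed. By \eqref{E:Theta}, $\vartheta(\ell(e))=z\nu_2K\Sigma(\xi^0)\neq0$ and $\vartheta(e_*)=\nu_2\Sigma(\xi^0)/p\neq0$. The root of \eqref{E:dispersion} is
\[
\om=\frac{z\,\nu_2K\,\Sigma(\xi^0)}{16\eta z^2-id_0}.
\]
It has positive real part when $z$ has the sign of $K\Sigma(\xi^0)$. Lemma \ref{lem:structure} now applies.
\end{proof}

\section{Nonexistence for gyroviscous MHD: Proof of Theorem \ref{thm:mhd}}\label{sect:mhd}

Fix $x_0\in\TT^3$. We first find an open dense set $\mathcal U(x_0)\subset X^s$ of data for which $x_0$ is unstable.

\subsubsection*{Case $\eta\equiv0$}
Let $\mathcal U(x_0)$ be the open set on which \eqref{E:criterion} holds for some $\xi$. For given $Z_0$, the quantity $\Sigma(\xi^0)$ in Lemma \ref{lem:dense} is a nontrivial linear function of $\nabla u_0(x_0)$. It can be made nonzero by an arbitrarily small change of $u_0$. So $\mathcal U(x_0)$ is dense.

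\subsubsection*{Case $\eta>0$}
If $\kappa=\mu=0$, then $E=0$. Condition \eqref{E:criterion2} then holds on the open set where $b\times Sb\neq0$ and $K\neq0$ at $x_0$.

In the non-ideal case, consider the open set where $b\cdot SE_\perp\neq0$ and $K\neq0$ at $x_0$. There \eqref{E:criterion2} holds with $\xi^0$ parallel to $b\times E$.

We check that these sets are dense. In the non-ideal case we first arrange that $E_\perp(x_0)\neq0$. Let $b^0=b(x_0)$, and let $f\perp b^0$ be a unit vector. Add to $B_0$ a small multiple of a smooth divergence-free field that equals $\frac12(b^0\cdot(x-x_0))^2f$ near $x_0$. Such a field is obtained by cutting off a vector potential. This changes $E(x_0)$ by the same multiple of
\[
\mu f-\kappa\rho^{-1}|B|\,b^0\times f,
\]
which is a nonzero vector orthogonal to $b^0$.

In either case, for fixed $Z_0$, each remaining condition excludes only a proper affine subspace of the values of $\nabla u_0(x_0)$. This proves density.

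\subsubsection*{Conclusion}
Let $\{x_j\}$ be a countable dense subset of $\TT^3$. The set $\bigcap_j(\mathcal U(x_j)\cap\mathcal R(x_j))$ is residual in $X^s$. By Proposition \ref{prop:nonexistence}, its elements have no $C^m$ solution near any $x_j$. A solution near any point is also a solution near some $x_j$, so the theorem follows. \qed

\section{Existence and nonexistence for odd fluids: Proof of Theorem \ref{thm:odd}}\label{sect:odd}

\subsection{Nonexistence}
For (iii), a small change of $\rho_0$ ensures that $(\nu_1-\nu_2)\nu_2'\neq0$ at $\rho_0(x_0)$. The argument of Section \ref{sect:mhd} for $\eta\equiv0$ then applies without change.

For (ii), choose $\rho_0$ to be a constant at which $(\nu_1',\nu_2')\neq(0,0)$. Then $d\equiv0$. By \eqref{E:axi}, we may choose $\xi=(q,0,z)$ with $qz\neq0$ and $\xi\cdot a\neq0$. From \eqref{E:sigma} and \eqref{E:a},
\[
M(\xi)=\rho(\xi\cdot a)\,\vartheta(e_*),\qquad\vartheta(e_*)=-P'\,\xi\cdot a-\nu_1'\nu_2q^2zS_{12}+\nu_1\nu_2'q^3S_{23}.
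\]
We can thus choose $\nabla u_0(x_0)$ so that $M(\xi)>0$. By Lemma \ref{lem:inviscid}, the point $x_0$ is unstable for a nonempty open set of data. Now apply Proposition \ref{prop:nonexistence} with $m=s-2$, which exceeds $\frac45s+3$ because $s\geq26$.

\subsection{A priori estimates}
Let $\nu_1,\nu_2$ be constant, and let $s=2n$ with $n\geq3$ odd. Then $\cG u=u\times a(\partial)$ is skew-adjoint, and $a(\partial)\cdot\cG u=0$. For $0<\varsigma\leq1$, consider the regularized system
\begin{equation}\label{E:reg}
\partial_tU+\varsigma\Delta^2U=F_0+F_1,\qquad F_0=(0,\rho^{-1}\cG u),\qquad F_1=-A^j(U)\partial_jU,
\end{equation}
where $F_1$ contains the terms of the Euler equations. The matrices $HA^j$ are symmetric for $H=\operatorname{diag}(P'/\rho,\rho I)$. Put
\[
\mathsf M=\nrm U_{H^s}+\nrm{1/\rho}_{L^\infty},\qquad\mathsf N=\nrm U_{H^{s-1}}+\nrm{1/\rho}_{L^\infty}.
\]
The map $U\mapsto F_0+F_1$ is locally Lipschitz from $X^s$ to $H^{s-2}$. Duhamel's formula therefore gives a solution of \eqref{E:reg} that is continuous in $H^s$, smooth for $t>0$, and defined as long as $\mathsf M$ stays bounded. Below, $C$ denotes an increasing function of $\mathsf M$ that is independent of $\varsigma$.

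Differentiating \eqref{E:reg} directly loses a derivative, through the commutator of $\cG$ with $\rho^{-1}$. We instead differentiate the fast part of $u$ with powers of $\rho^{-1}\cG$, and recover the slow part from the momentum. This device is borrowed from the low Mach number theory of M\'etivier and Schochet \cite{MS}. Good unknowns and hyperviscosity are also used in \cite{FGS}.

Let $\mathbf a(\xi)=|a(\xi)|^{n-1}a(\xi)$, a homogeneous polynomial of degree $s$. Define
\[
D_1=(\rho^{-1}\cG)^nu,\qquad D_2=\mathbf a(\partial)\cdot(\rho u)-u\cdot\mathbf a(\partial)\rho,\qquad D_3=\mathbf a(\partial)\rho,
\]
and
\[
\cD(U)=\left(\rho^{1/2}D_1,\ \rho^{-n-1/2}D_2,\ \rho^{-n-1/2}\sqrt{P'}\,D_3\right).
\]
Since $\cG^nu=\pm u\times\mathbf a(\partial)$, the Leibniz rule gives $\cD=QU+\cD^\flat$. Here $Q=Q(\rho,\partial)$ has the symbol
\[
Q(\rho,\xi)(Y,v)=\rho^{-n}\left(\pm\sqrt\rho\,v\times\mathbf a,\ \sqrt\rho\,\mathbf a\cdot v,\ \sqrt{P'/\rho}\,Y\mathbf a\right),
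\]
so that
\begin{equation}\label{E:QQ}
Q(\rho,\xi)^TQ(\rho,\xi)=\rho^{-2n}|a(\xi)|^{2n}H .
\end{equation}
The remainder $\cD^\flat$ is a sum of products of derivatives of $U$, with coefficients smooth in $U$. Each product has total order $s$, and each factor has order at most $s-1$. Since $s\geq6$, we may estimate all but the highest factor in $L^\infty$. This gives
\begin{equation}\label{E:flat}
\nrm{\cD^\flat}_{L^2}\leq C(\mathsf N),\qquad\nrm{\cD^\flat}_{H^1}\leq C,\qquad\nrm{\cD^\flat}_{H^2}\leq C\nrm U_{H^{s+1}} .
\end{equation}
The operator $Q$ is a positive diagonal weight times a constant-coefficient operator, and $|a(\xi)|\geq c|\xi|^2$. Plancherel's theorem therefore yields
\begin{equation}\label{E:coercive}
\mathsf M\leq C(\mathsf N)\left(1+\nrm{\cD}_{L^2}\right).
\end{equation}

The derivative of $\cD$ has the form $\cD'(U)F=QF+RF$, where $R=\sum_{|\alpha|\leq s-1}c_\alpha\partial^\alpha$ and $\nrm{c_\alpha}_{H^{|\alpha|}}\leq C$. We claim that
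\begin{equation}\label{E:R}
\nrm{RF}_{L^2}\leq C\nrm F_{H^{s-1}},\qquad\nrm{RF}_{H^{-2}}\leq C\nrm F_{H^{s-3}} .
\end{equation}
For $|\alpha|\leq s-3$, use $c_\alpha\in L^2$ together with $H^2\subset L^\infty$ and $L^1\subset H^{-2}$. For $|\alpha|\geq s-2$, use $c_\alpha\in H^4\subset C^2$.

We now estimate the three contributions to $\frac12\frac d{dt}\nrm\cD_{L^2}^2=\langle\cD,\cD'(U)\partial_tU\rangle$.

\subsubsection*{The odd viscous term}
The variation $F_0$ leaves $\rho$ fixed. It changes $D_1$ by $\rho^{-1}\cG D_1$, and it does not change $D_3$. Because $\mathbf a(\partial)\cdot\cG u=0$, it changes $D_2$ by $-\rho^{-1}\cG u\cdot D_3$. Hence
\[
\langle\cD,\cD'F_0\rangle=\int D_1\cdot\cG D_1-\int\rho^{-2n-2}D_2\,\cG u\cdot D_3\leq C,
\]
since the first integral vanishes and $\cG u$ is bounded.

\subsubsection*{The Euler term}
Write $Q=\sum_{|\beta|=s}Q_\beta\partial^\beta$. Use \eqref{E:R} and the Leibniz rule, and integrate by parts once in the term containing $\cD^\flat$. By \eqref{E:flat},
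\[
\langle\cD,\cD'F_1\rangle=-\sum_{\alpha,\beta,j}\int\partial^\alpha U\cdot Q_\alpha^TQ_\beta A^j\,\partial^\beta\partial_jU+O(C).
\]
Consider an integral $\int c\,\partial^\alpha U_k\,\partial^{\alpha'}U_l$ with $c$ Lipschitz, $|\alpha|=s$, and $|\alpha'|=s+1$. Integration by parts shows that, modulo $O(C)$, it depends on the multi-indices only through $\alpha+\alpha'$, and that it is antisymmetric in $(k,l)$. By \eqref{E:QQ}, the total symbol $Q^TQA^j\xi_j$ is symmetric. Hence $|\langle\cD,\cD'F_1\rangle|\leq C$.

\subsubsection*{The hyperviscous term}
By \eqref{E:flat}, \eqref{E:R}, and $\nrm\rho_{C^4}\leq C$,
\[
\nrm{\cD'\Delta^2U-\Delta(Q\Delta U)}_{H^{-2}}+\nrm{\Delta\cD-Q\Delta U}_{L^2}\leq C\nrm U_{H^{s+1}} .
\]
We also have $\nrm\cD_{H^2}\leq C\nrm U_{H^{s+2}}$ and $\nrm U_{H^{s+1}}\leq C\nrm U_{H^{s+2}}^{1/2}$. Therefore
\[
\langle\cD,\cD'\Delta^2U\rangle\geq\nrm{Q\Delta U}_{L^2}^2-C\nrm U_{H^{s+2}}^{3/2}\geq-C,
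\]
where the last step uses \eqref{E:QQ} and Young's inequality.

\subsection{Existence}
The preceding estimates give $\frac d{dt}\nrm\cD_{L^2}^2\leq C$. Directly from \eqref{E:reg}, we also have $\frac d{dt}\nrm U_{H^{s-1}}^2\leq C$ and $\nrm{\partial_t\rho}_{L^\infty}\leq C$. Set
\[
\mathcal E=\nrm\cD_{L^2}^2+\nrm U_{H^{s-1}}^2+\nrm{1/\rho}_{L^\infty}.
\]
By \eqref{E:coercive}, $\mathcal E'\leq C(\mathcal E)$ almost everywhere, uniformly in $\varsigma$. Thus $\mathsf M$ is bounded on an interval $[0,T]$ that depends only on a bound for its initial value.

On this interval $\partial_tU$ is bounded in $H^{s-4}$. By the Arzel\`a--Ascoli theorem and interpolation, a subsequence converges in $C([0,T];H^{s-1})$ as $\varsigma\to0$. The limit solves \eqref{E:odd} and obeys the same bound on $\mathsf M$.

\subsection{Uniqueness and stability}
Let $U$ and $\tilde U$ be two solutions in the stated class, and put $V=(Y,v)=U-\tilde U$. Since $\nabla\tilde U$ and $\cG\tilde u$ are bounded,
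\[
\partial_tV+A^j(U)\partial_jV=(0,\rho^{-1}\cG v)+O(|V|).
\]
Pair this equation with $H(U)V$. The viscous contribution is $\int v\cdot\cG v=0$, and the matrices $HA^j$ are symmetric and Lipschitz. Hence
\[
\frac d{dt}\int V\cdot HV\leq C\int V\cdot HV,
\]
where $C$ depends on the bounds for both solutions. Gronwall's inequality gives uniqueness and the Lipschitz estimate. This completes the proof of Theorem \ref{thm:odd}. \qed

\end{document}
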